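# Model-independent bounds on the form factor of the exclusive rare radiative decays of $B$ mesons

Claude

*Autonomous unpublished manuscript*

**Abstract**

The form factor $F_1(0)$ of the decays $B\to V\gamma$ is constrained in QCD without a model of the meson wave functions. An inclusive sum rule is derived for the current which violates the Isgur–Wise relation between $F_1$ and the semileptonic form factors. It has no free-quark term. At tree level it is obtained in closed form to all orders in $1/m_b$, and its $O(\alpha_s)$ term is calculated. For $B\to K^*\gamma$ it limits the sum of spectator and power corrections to this relation to $0.06$ for central inputs, and to $0.09$ with the estimated uncertainty. This is an order of magnitude below the inclusive bounds on the separate form factors. The mixed vector–tensor correlator is also calculated to order $\alpha_s$. It gives a dispersive bound on a combination of $F_1$ and the vector form factor whose right-hand side is $0.37$ of that used in current analyses of $F_1$.

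PACS numbers: 13.20.He, 12.39.Hg, 11.55.Hx, 11.55.Fv

## 1 Introduction

The decays $B\to K^*\gamma$ and $B\to\rho\gamma$ test the flavour structure of the standard model at the loop level. Their main hadronic input is the form factor $F_1(0)$, now usually denoted by $T_1(0)$. Faustov and Galkin [1] expanded it to second order in $1/m_b$ in a relativistic quark model and obtained $F_1^{B\to K^*}(0)=0.32\pm0.03$. They also found that, at leading order, their model obeys the Isgur–Wise relation [2] between $F_1$ and the semileptonic form factors at $q^2=0$.

This relation was later derived in the large-recoil limit [3], and its radiative and spectator corrections were calculated [4]. Its power corrections are not known in QCD. They have been studied in the quark model [5], estimated from light-cone sum rules and equations of motion [6,7], or assigned a size of about 10% on dimensional grounds [8]. The current values of $F_1(0)$ come from light-cone sum rules, which give $0.282\pm0.031$ [6], and from their combination with lattice data [9] under dispersive bounds [10,11]. These bounds [12] use the correlator of two identical currents. They therefore treat the tensor and vector form factors as unrelated functions.

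Here we apply positivity to the *difference* of the tensor and vector currents. This gives two results. The first is a two-sided bound on $F_1(0)$ in terms of the semileptonic form factors, eqs. (9) and (16). It covers spectator scattering and power corrections of every order. The second is a dispersive bound, eqs. (23)–(25), which is strictly stronger than the one used in [10,11]. To our knowledge neither has been obtained before. Both rely on the operator product expansion (OPE) for inclusive quantities and have the accuracy of that expansion.

Inclusive sum rules for form factors were developed in [13]. The closest work is that of Boyd and Rothstein [14], who applied them to the heavy-to-light vector and axial currents, including a combination of semileptonic form factors whose leading term is suppressed at large recoil. The smallness of the lower components of the $b$ field in the $B$ meson is the basis of Uraltsev's "BPS" expansion [15]. The diagonal correlators at order $\alpha_s$ are known [16,17].

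Section 2 defines the form factors and the symmetry-violating current. The sum rule is set up in Sect. 3 and calculated in Sect. 4. The dispersive bound is derived in Sect. 5. Numerical values and the limitations of both bounds are given in Sect. 6, and Sect. 7 concludes.

## 2 Rare radiative and semileptonic form factors

We consider $b\to f$ transitions with $f=s,d$. We neglect $m_f$, write $m=m_b$, and take the spectator flavour to be different from $f$. The $B$ meson is at rest, with velocity $v$, and the vector meson has momentum $\mathbf\Delta$ along the $z$ axis. Let
$$n=(1,0,0,1),\qquad \bar n=(1,0,0,-1),\qquad e=\tfrac12(0,1,-i,0),\qquad q=p_B-p_V .$$
The currents which produce a vector meson of helicity $-1$ are
$$J_{sl}=\bar f\,\not\!e\,P_L\,b,\qquad J_T=\frac{1}{n\cdot q}\,\bar f\,\not\!e\not\!q\,P_R\,b,\qquad P_{R,L}=\tfrac12(1\pm\gamma_5).\tag{1}$$
Up to a common phase, their matrix elements are $M_BF_{sl}/\sqrt2$ and $M_BF_T/\sqrt2$. In terms of the standard form factors [6], with $T_1\equiv F_1$,
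$$F_{sl}=\frac{M_B+M_V}{2M_B}A_1+\frac{|\mathbf\Delta|}{M_B+M_V}V,\qquad
F_T=\frac{(M_B^2-M_V^2)T_2+2M_B|\mathbf\Delta|\,T_1}{2M_B\,n\cdot q}.\tag{2}$$
At $q^2=0$ one has $T_1=T_2$ and $n\cdot q=2|\mathbf\Delta|=(M_B^2-M_V^2)/M_B$. Hence
$$F_T(0)=F_1(0),\qquad F_{sl}(0)=\frac{M_B-M_V}{2M_B}V(0)+\frac{M_B+M_V}{2M_B}A_1(0).\tag{3}$$
The Isgur–Wise relation, eq. (49) of [1], states at this point that the two quantities are equal.

In the chiral representation $e_\mu\bar\sigma^\mu=|\!\downarrow\rangle\langle\uparrow\!|$ and $q_\mu\sigma^\mu=q^0+|\mathbf\Delta|\sigma_z$, where the arrows denote spin projections on the $z$ axis. Therefore $J_{sl}=f_{L\downarrow}^\dagger b_{L\uparrow}$ and $J_T=f_{L\downarrow}^\dagger b_{R\uparrow}$. Introduce the upper and lower components $h=(b_R+b_L)/\sqrt2$ and $H=(b_R-b_L)/\sqrt2$. Then, exactly,
$$J_T-J_{sl}=\sqrt2\,f_{L\downarrow}^\dagger H_\uparrow .\tag{4}$$
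After the phase $e^{-imt}$ is removed from the $b$ field, the Dirac equation gives
$$(2m+\pi_0)H=\boldsymbol\sigma\cdot\boldsymbol\pi\,h,\qquad \pi_\mu=iD_\mu .\tag{5}$$

To remove the hard vertex correction as well, we use the current
$$R=J_T-\kappa J_{sl},$$
where $\kappa$ is the ratio of the on-shell $b\to f$ amplitudes of $J_T$ and $J_{sl}$. Their infrared singularities cancel in this ratio. At one loop [4],
$$\kappa=1+a\left[\ln\frac{m^2}{\mu^2}+\frac{y\ln y}{1-y}\right],\qquad a=\frac{\alpha_sC_F}{4\pi}.\tag{6}$$
Here $\mu$ is the renormalization scale of the tensor current and $ym/2$ is the energy of the $f$ quark. At $q^2=0$ one has $y=1$, and $\kappa=1-a\simeq0.98$ for $\mu=m$.

## 3 Inclusive sum rule

Let $q$ vary along the $z$ axis and in energy, and put $p=mv-q$. We keep $p_-=\bar n\cdot p=ym$ fixed and use $u=n\cdot p$ as the variable. With $\bar\Lambda=M_B-m$, the final hadrons have
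$$\bar n\cdot p_X=p_-+\bar\Lambda\equiv P_-,\qquad n\cdot p_X=u+\bar\Lambda\ge0 .$$
For $p_-=m$ all states are produced at $q^2=0$, by a photon of energy $(m-u)/2$.

Define the forward amplitude and its spectral function by
$$\mathcal T(u)=\frac{2i}{M_B}\int d^4x\,e^{-iqx}\langle B|T\,R^\dagger(x)R(0)|B\rangle,$$
$$S(u)=\frac1\pi\,\mathrm{Im}\,\mathcal T=\frac2{M_B}\sum_X(2\pi)^3\delta^4(p_B-q-p_X)\,|\langle X|R|B\rangle|^2 .\tag{7}$$
The vector meson has $P_-=E_V+|\mathbf\Delta|$ and lies at $u_V=M_V^2/P_--\bar\Lambda$. Since $\delta(p_X^2-M_V^2)=\delta(u-u_V)/P_-$, it contributes
$$\frac{M_B}{P_-}\,|F_T-\kappa F_{sl}|^2\,\delta(u-u_V)$$
to $S$. All other contributions are non-negative.

Choose $\bar\Lambda<u_0<m$. For $j=0,1$ consider
$$W_j=\int_{-\bar\Lambda}^{u_0}du\,(u_0-u)^jS(u)=-\frac1{2\pi i}\oint_{|u|=u_0}du\,(u_0-u)^j\,\mathcal T(u).\tag{8}$$
At large recoil the other cuts of $\mathcal T$ lie at $|u|\gtrsim m$, outside the contour. Dropping all states except $V$, we find
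$$|F_T-\kappa F_{sl}|^2\le\frac{P_-}{M_B}\,\frac{W_j}{(u_0-u_V)^j}.\tag{9}$$
At $q^2=0$ the factor $P_-/M_B$ equals one. If $V$ is not treated as narrow, $W_j$ bounds in the same way the weighted integral over the $K\pi$ or $\pi\pi$ mass.

The contour integral is calculated with the OPE, as for the inclusive photon spectrum with a lower cut on the energy. For $j=1$ the weight vanishes where the contour meets the cut, which reduces the sensitivity to violations of quark–hadron duality.

## 4 The $1/m_b$ expansion of the sum rule

At tree level $\kappa=1$ and $R$ is given by (4). The propagator of $f_L$ in the background gluon field is $i(\Pi_0+\boldsymbol\sigma\cdot\boldsymbol\Pi)^{-1}$, with $\Pi=p+\pi$. Inverting this $2\times2$ matrix, we find that its $\downarrow\downarrow$ element is $i(u-\Omega)^{-1}$, where
$$\Omega=-\pi_0+\pi_z+(\pi_x+i\pi_y)\frac1{p_-+\pi_0+\pi_z}(\pi_x-i\pi_y).$$
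Thus
$$\mathcal T(u)=-\sum_{l\ge0}\frac{N_l}{u^{l+1}},\qquad N_l=\frac4{M_B}\langle B|H_\uparrow^\dagger\,\Omega^l\,H_\uparrow|B\rangle .\tag{10}$$
Only $N_0$ and $N_1$ contribute to (8). They give $W_0=N_0$ and $W_1=u_0N_0-N_1$.

The $B$ meson has no spin, so $H_\uparrow^\dagger H_\uparrow$ may be replaced by $H^\dagger H/2$. We also have $2H^\dagger H=b^\dagger b-\bar bb$, and $\langle B|b^\dagger b|B\rangle=2M_B$ by conservation of the $b$ number. It follows that
$$N_0=2\left(1-\frac{\langle B|\bar bb|B\rangle}{2M_B}\right)=2\left(1-\frac{\partial M_B}{\partial m}\right).\tag{11}$$
The last step is the Feynman–Hellmann theorem. No expansion in $1/m$ has been made here. Apart from radiative corrections, the dependence of the meson mass on the quark mass therefore limits the violation of the Isgur–Wise relation to all orders.

To expand (11), write $\langle O\rangle=\langle B|h^\dagger Oh|B\rangle/2M_B$. The standard parameters of inclusive decays satisfy
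$$\beta^2\equiv\mu_\pi^2-\mu_G^2=\langle(\boldsymbol\sigma\cdot\boldsymbol\pi)^2\rangle,\qquad
\rho^3\equiv\rho_D^3+\rho_{LS}^3=-\langle\boldsymbol\sigma\cdot\boldsymbol\pi\;\pi_0\;\boldsymbol\sigma\cdot\boldsymbol\pi\rangle .$$
From (5), $H=(2m)^{-1}(1-\pi_0/2m+\dots)\,\boldsymbol\sigma\cdot\boldsymbol\pi\,h$. In $N_1$, the terms with $\pi_z$ and $\sigma_z\pi_0$ vanish by rotational invariance, and the term with $\sigma_z\pi_z$ vanishes by parity. Hence
$$N_0=\frac{\beta^2}{m^2}+\frac{\rho^3}{m^3}+O\!\left(\frac{\Lambda^4}{m^4}\right),\qquad N_1=\frac{\rho^3}{m^2}+O\!\left(\frac{\Lambda^4}{m^3}\right),\tag{12}$$
where $\Lambda$ is the hadronic scale.

We turn to the term of order $\alpha_s$. By the definition of $\kappa$, the current $R$ has no on-shell $b\to f$ amplitude. Only $b\to fg$ contributes, and in its amplitude we may set $\kappa=1$. Emission from the $f$ quark is absent, because $H=0$ for a free $b$ quark at rest.

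Let the gluon have momentum $k$, energy $\omega$ and polarization $\varepsilon$, with $v\cdot\varepsilon=k\cdot\varepsilon=0$. Let $u_b$ be the initial spinor, with upper component $\varphi$ and $\varphi^\dagger\varphi=2m$. Since $(\not\!v+1)\not\!\varepsilon^*u_b=0$, the $b$ line after the emission is
$$gt^a\,\frac{m\!\not\!v-\not\!k+m}{-2m\omega}\not\!\varepsilon^*u_b=gt^a\,\frac{\not\!k\not\!\varepsilon^*}{2m\omega}\,u_b .$$
Up to a sign, its lower component is $gt^a\boldsymbol\sigma\cdot\boldsymbol\varepsilon^*\varphi/2m$. The final quark has $|f_{L\downarrow}|^2=\bar n\cdot p_f$. Summing over the two gluon polarizations and averaging over the $b$ spin and colour, we get
$$\overline{|\mathcal M|^2}=2\,(\bar n\cdot p_f)\,\frac{g^2C_F}{4m^2}\,2m=g^2C_F\,\frac{\bar n\cdot p_f}{m}.\tag{13}$$
The massless two-body phase space is $1/8\pi$, and the average of $\bar n\cdot p_f$ over it is $p_-/2$. From (7), with $M_B\to m$,
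$$S_{\rm pert}(u)=\frac2m\,\frac1{2\pi}\,\frac1{8\pi}\,g^2C_F\,\frac{p_-}{2m}\,\theta(u)=\frac{a\,p_-}{m^2}\,\theta(u).\tag{14}$$

As a check, integrate (13) over $u$ and over soft gluons with $\omega<\mu_k$. This gives $4a\mu_k^2/m^2$ for the zeroth moment and $\frac83a\mu_k^3/m^2$ for the first. These agree, through the leading terms of (12), with the known perturbative parts of $\mu_\pi^2$ and $\rho_D^3$ in the kinetic scheme [13,18]. When the parameters are taken in that scheme, these parts must be subtracted:
$$\beta^2=\mu_\pi^2(\mu_k)-\mu_G^2-4a\mu_k^2,\qquad \rho^3=\rho_D^3(\mu_k)+\rho_{LS}^3-\tfrac83a\mu_k^3 .\tag{15}$$
A change of scheme for $m$ affects only higher orders.

Collecting the terms, we have
$$W_0=\frac{\beta^2}{m^2}+\frac{\rho^3}{m^3}+\frac{a\,p_-u_0}{m^2},\qquad
W_1=u_0\left(\frac{\beta^2}{m^2}+\frac{\rho^3}{m^3}\right)-\frac{\rho^3}{m^2}+\frac{a\,p_-u_0^2}{2m^2}.\tag{16}$$
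The omitted terms in $W_j/u_0^j$ are at most of order $\alpha_s^2u_0/m$, $\alpha_s\Lambda^2/(mu_0)$ and $\Lambda^4/(m^3u_0)$. Equations (9) and (16) are our first result.

## 5 Dispersive bound with the mixed correlator

In the crossed channel consider the currents
$$V^\mu=\bar f\gamma^\mu b,\qquad T^\mu=\tfrac12\bar f[\gamma^\mu,\not\!q]\,b .$$
Let $\Pi_{VV}$, $\Pi_{VT}$ and $\Pi_{TT}$ be the coefficients of $q^\mu q^\nu/q^2-g^{\mu\nu}$ in their vacuum correlators. For real $\lambda$, the current $T^\mu-\lambda V^\mu$ has a non-negative spectral density. We need its moment
$$\chi(\lambda)=\frac1\pi\int\frac{ds}{s^4}\,\mathrm{Im}\left[\Pi_{TT}-2\lambda\Pi_{VT}+\lambda^2\Pi_{VV}\right].\tag{17}$$
The usual tensor bound corresponds to $\lambda=0$. In this section $m$ is the pole mass, $\mu=m$ and $z=m^2/s$.

For a polarization $\varepsilon$ orthogonal to $q$, the Dirac equation reduces the $b\bar f$ vertex to $(m-\lambda)\!\not\!\varepsilon+2\varepsilon\cdot p_{\bar f}$. Taking the trace and averaging over angles, we find the lowest-order density
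$$\frac{(1-z)^2}{8\pi}\left[(s-\lambda m)^2+2s(m-\lambda)^2\right].$$
Including the first correction, we write
$$\mathrm{Im}\,\Pi_{AB}=\frac{(1-z)^2}{8\pi}\,c_{AB}\left[1+\frac{2\alpha_s}{\pi}w_{AB}(z)\right],\tag{18}$$
with $c_{VV}=s(2+z)$, $c_{VT}=3ms$ and $c_{TT}=s^2(1+2z)$.

The functions $w_{AB}$ can be obtained from published results. Put $L=\ln|(1-z)/z|$ and
$$\begin{aligned}
d_{VV}&=-\frac{4+5z}{3(2+z)}L-\frac{2(1+z)(2-z)}{3(1-z)^2(2+z)}\ln z+\frac{6-9z-5z^2}{6(1-z)(2+z)},\\
d_{VT}&=-\frac{7+2z}{9}L-\frac{2(2-3z)}{9(1-z)^2}\ln z+\frac{21-17z}{18(1-z)},\\
d_{TT}&=-\frac{1+8z}{3(1+2z)}L-\frac{2(1+2z-2z^2)}{3(1-z)^2(1+2z)}\ln z+\frac{7+13z-32z^2}{18(1-z)(1+2z)} .
\end{aligned}\tag{19}$$
The vector correlator [16] has
$$w_{VV}=U+d_{VV},\qquad U=\tfrac43\mathrm{Li}_2(z)+\tfrac23\ln z\ln(1-z).$$
In the decay $b\to f\ell^+\ell^-$ at $\hat s=q^2/m^2<1$, the same three products of currents receive correction factors $1+2\alpha_s\omega/\pi$. The functions $\omega$ are $\omega_9$, $\omega_{79}+\frac23$ and $\omega_7+\frac43$ of [19], where the added constants remove the running mass contained in the operator $O_7$. They are equal to
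$$\omega_{AB}=-\tfrac29\pi^2-\tfrac43\mathrm{Li}_2(\hat s)-\tfrac23\ln\hat s\ln(1-\hat s)+d_{AB}(1/\hat s).$$

We now show that the difference $d_{AB}-d_{VV}$, known from the decay, also applies to pair production. The soft and collinear singularities are proportional to the lowest-order result. The virtual and real parts of this difference are therefore separately finite.

The one-loop vertex [4] is a universal multiple of the tree vertex plus terms which are rational in $q^2$ or linear in $\ln(1-q^2/m^2)$. Above threshold, its interference with the tree vertex is obtained by taking the modulus inside this logarithm.

For the real part, let $p^2$ be the invariant mass squared of the $fg$ pair. In both processes it ranges from $0$ to $(m-\sqrt{q^2})^2$. Put
$$p^2=(m-\sqrt{q^2})^2\xi,\qquad r=\frac{m-\sqrt{q^2}}{m+\sqrt{q^2}},\qquad \tau=\sqrt{(1-\xi)(1-r^2\xi)} .$$
Let $\theta$ be the gluon angle in the rest frame of the pair. With the $b$ momentum taken as incoming,
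$$p_b\cdot k=\tfrac14(m^2-q^2)(1+r\xi-\tau\cos\theta).$$
The ratio of three-body to two-body phase space is $(m-\sqrt{q^2})^2\,\tau\,d\xi\,d\cos\theta$ times the same constant in both processes. By crossing, the ratio of squared amplitudes is the same rational function of $q^2$, $p^2$ and $p_b\cdot k$.

The domain of integration does not depend on $q^2$. Also $(1+r\xi)^2-\tau^2=\xi(1+r)^2$, so no new singularity of the integrand arises for $-1<r<1$. The real part of the difference is thus a single meromorphic function of $q^2$ on both sides of $q^2=m^2$. We conclude that
$$w_{AB}(z)=U(z)+d_{AB}(z).\tag{20}$$
As a check, all three functions behave as $\frac29\pi^2+\frac32-\ln(1-z)$ for $z\to1$. Heavy quark spin symmetry requires this agreement, since the spatial vector current and the current $T^\mu$ have equal one-loop matching coefficients at $\mu=m$.

In (17) the $TT$, $VT$ and $VV$ terms have the weights $(1-z)^2(1+2z)$, $3z(1-z)^2$ and $z(2+z)(1-z)^2$. Their integrals over $0<z<1$ are $\frac12$, $\frac14$ and $\frac15$. For the corrections we use $\int_0^1z^{l-1}\ln z\,dz=-1/l^2$ and
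$$\int_0^1z^{l-1}L\,dz=-\frac{S_1(l-1)}{l},\qquad
\int_0^1z^{l-1}U\,dz=\frac23\left[\frac{\pi^2}{6l}-\frac{S_1(l)}{l^2}+\frac{S_2(l)}{l}\right],$$
where $S_i(l)=\sum_{t=1}^lt^{-i}$. Listing in turn the contributions of $U$ and of the three terms in (19), the weighted integrals of $w_{AB}$ are
$$\begin{aligned}
TT:&\quad\left(\tfrac{\pi^2}{18}-\tfrac{43}{216}\right)-\tfrac5{18}+\tfrac{23}{27}+\tfrac16=\tfrac{\pi^2}{18}+\tfrac{13}{24},\\
VT:&\quad\left(\tfrac{\pi^2}{36}-\tfrac7{144}\right)-\tfrac7{72}+\tfrac19+\tfrac{25}{72}=\tfrac{\pi^2}{36}+\tfrac5{16},\\
VV:&\quad\left(\tfrac{\pi^2}{45}-\tfrac7{216}\right)-\tfrac1{18}+\tfrac{79}{216}+0=\tfrac{\pi^2}{45}+\tfrac5{18}.
\end{aligned}\tag{21}$$
With $x=\lambda/m$, this gives
$$\chi(\lambda)=\frac1{8\pi^2m^2}\left[\left(1+\frac{2\pi\alpha_s}9\right)\left(\frac12-\frac x2+\frac{x^2}5\right)+\frac{\alpha_s}\pi\left(\frac{13}{12}-\frac{5x}4+\frac{5x^2}9\right)\right].\tag{22}$$

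In terms of the $\overline{\rm MS}$ mass,
$$\chi(0)=\frac1{16\pi^2\bar m^2}\left[1+\frac{\alpha_s}\pi\left(\frac{2\pi^2}9-\frac12\right)\right].$$
For $\bar m=4.183$ GeV and $\alpha_s=0.225$ this equals $4.06\times10^{-4}\ {\rm GeV}^{-2}$. The direct two-loop calculation [17] gives $4.060\times10^{-4}\ {\rm GeV}^{-2}$, which is an independent check of (20) and (21). We have omitted the light quark mass and the condensates, which change $\chi(0)$ by a few per cent [11,17].

On the hadronic side we keep only the $BV$ states, whose contribution for $\lambda=0$ is given in [10]. By (2), the vector current enters through the replacement $T_1\to T_1-\lambda V/(M_B+M_V)$. Put $t_\pm=(M_B\pm M_V)^2$ and $K=(s-t_+)(s-t_-)$, and let $\eta$ be the isospin factor, equal to 2 for $K^*$. Then
$$\frac\eta{24\pi^2}\int_{t_+}^\infty\frac{ds}{s^5}\,K^{3/2}\left|F_1(s)-\frac{\lambda V(s)}{M_B+M_V}\right|^2\le\chi(\lambda).\tag{23}$$
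For $m_f=0$ the perturbative correlators of the opposite-parity currents are the same, so that
$$\frac{\eta\,t_+t_-}{24\pi^2}\int_{t_+}^\infty\frac{ds}{s^5}\,K^{1/2}\left|T_2(s)-\frac{\lambda A_1(s)}{M_B-M_V}\right|^2\le\chi(\lambda).\tag{24}$$
Both inequalities constrain $F_1(0)=T_2(0)$.

At lowest order the minimum of (22) is at $x=5/4$. At this point
$$\frac{\chi(5m/4)}{\chi(0)}=\frac38\left(1-\frac5{54}\frac{\alpha_s}\pi\right)=0.37 .\tag{25}$$
The family (23) contains the usual bound and does not follow from it. For example, a function $F_1$ which saturates the usual bound, together with $V=0$, satisfies both diagonal bounds but violates (23) by a factor of $2.7$.

The gain is not special to the weight in (17). For the weight $s^{-\nu-1}$ with $\nu\ge3$, insert $\int_0^1z^l(1-z)^2dz=2/[(l+1)(l+2)(l+3)]$ in (18). At lowest order the minimum is then at $x=(\nu+2)/(\nu+1)$, and the ratio (25) becomes $3/(\nu^2-1)$.

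## 6 Results and discussion

For the inclusive sum rule we use the fit [18] in the kinetic scheme with $\mu_k=1$ GeV:
$$m=4.573\ {\rm GeV},\qquad \mu_\pi^2=0.454(43)\ {\rm GeV}^2,\qquad \mu_G^2=0.288(49)\ {\rm GeV}^2,$$
$$\rho_D^3=0.176(19)\ {\rm GeV}^3,\qquad \rho_{LS}^3=-0.113(90)\ {\rm GeV}^3 .$$
We take $\alpha_s=0.30$, which corresponds to the scale $\sqrt{mu_0}\simeq2$ GeV. With $M_B=5.280$ GeV and $M_{K^*}=0.896$ GeV, one has $u_V=-0.555$ GeV at $q^2=0$. The choice $u_0=1$ GeV includes all states with photon energy above $1.8$ GeV, that is, with mass below 3 GeV.

The results are given in Table 1. The error of $W_j$ is the sum in quadrature of four contributions:

- the errors of the fit, taken as uncorrelated;
- a shift of $\beta^2$ by $0.09\ {\rm GeV}^2$, about 30% of $\mu_G^2$, for the radiative corrections to the power terms;
- 50% of the contribution of (14), for higher orders in $\alpha_s$;
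- $10^{-3}$ GeV in $W_1$, for the remaining terms.

The last three are estimates of the truncation error and are not proved limits.

**Table 1.** Upper bounds on $|F_1(0)-\kappa F_{sl}(0)|$ for $B\to K^*\gamma$.

| $j$ | $u_0$ (GeV) | $10^3\,W_j$ (GeV$^j$) | bound for central $W_j$ | bound for upper $W_j$ |
|---|---|---|---|---|
| 0 | 1.0 | $8.6\pm6.4$ | 0.09 | 0.12 |
| 1 | 1.0 | $6.1\pm6.6$ | 0.06 | 0.09 |
| 1 | 1.5 | $11.3\pm9.4$ | 0.07 | 0.10 |

The second row, with the upper value of $W_1$, gives
$$\left|F_1(0)-0.98\left[0.415\,V(0)+0.585\,A_1(0)\right]\right|\le0.09 .\tag{26}$$
The same right-hand side holds for $B^-\to\rho^-\gamma$, with the coefficients taken from (3). In that case $V$ and $A_1$ are accessible in $B\to\rho\ell\nu$.

For $J_T$ or $J_{sl}$ alone, the same sum rule starts with $N_0=1$. At lowest order it only bounds each form factor by $[u_0/(u_0-u_V)]^{1/2}=0.8$. The cancellation in (4) thus gains an order of magnitude.

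The light-cone values $V(0)=0.341$ and $A_1(0)=0.269$ [6] give $\kappa F_{sl}(0)=0.29$. For this input, (26) limits the total spectator and power correction to about 30% of $F_1(0)$. The values of $F_1(0)$ found in [1] and [6] are both allowed.

We next show what (25) means for the extrapolation to $q^2=0$. Use the variable
$$\zeta(t)=\frac{\sqrt{t_+}-\sqrt{t_+-t}}{\sqrt{t_+}+\sqrt{t_+-t}} .$$
Multiply the combination in (23) by the outer function $\phi$ of the weight and by the Blaschke factor for the $B_s^*$ pole. As usual [12], we neglect cuts below $t_+$. The product is then analytic in the unit disc and has squared norm at most $\chi(\lambda)$. The weight in (23) gives
$$|\phi(0)|^2=\frac{\eta\,(\sqrt{M_B}+\sqrt{M_V})^6}{6144\,\pi\,(M_B+M_V)^5}.$$

Suppose that $F_1$ and $V$ are known at the points $t_i$, and that $V(0)$ is known. The difference of two admissible functions vanishes at each $\zeta(t_i)$ and has norm at most $2\sqrt{\chi(\lambda)}$. Dividing out these zeros, we see that $F_1(0)$ lies in an interval of half-width at most
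$$\delta F_1=\frac{\sqrt{\chi(\lambda)}}{|\phi(0)|\;\zeta(M_{B_s^*}^2)}\prod_i|\zeta(t_i)| .\tag{27}$$
For any set of points, the choice $\lambda=5m/4$ multiplies the usual value of (27) by $0.61$. For example, exact input at $t_i=12$, $15.5$ and $19\ {\rm GeV}^2$, in the range of the lattice data [9], gives $\delta F_1=0.020$ instead of $0.033$. Cuts below $t_+$ must be treated for (23) in the same way as for the diagonal bound [11,20].

The results have three limitations. First, we do not obtain a more precise central value of $F_1(0)$ than [6,10,11]. That would require a new fit to correlated data with (23) and (24) imposed. Second, the bound (26) is wider than the customary 10% estimate [8] and than the value $F_1(0)-\kappa F_{sl}(0)\simeq-0.01$ implied by [6]. Its advantage is that it needs no distribution amplitudes and no model of the continuum. Third, the bound (9) decreases only as $m^{-1/2}$ at fixed $u_0$, while $F_1(0)$ decreases as $m^{-3/2}$ [3]. It is therefore useful at the physical quark mass but not asymptotically.

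## 7 Conclusions

We have derived two QCD constraints which tie the $B\to V\gamma$ form factor to the semileptonic ones.

The current which violates the Isgur–Wise relation at maximal recoil contains only the lower components of the $b$ field. Its inclusive sum rule equals $2(1-\partial M_B/\partial m_b)$ at tree level, to all orders in $1/m_b$, and receives the radiative term (14). The leading-order model check of this relation in [1] is thereby replaced by an inequality for the full QCD matrix elements. Numerically, $F_1(0)$ differs from $\kappa F_{sl}(0)$ by at most $0.06$ for central inputs, or $0.09$ with the estimated uncertainty.

In the crossed channel, the mixed vector–tensor correlator lowers the right-hand side of the standard dispersive bound to $0.37$ of its value. The $O(\alpha_s)$ correction to this ratio is below 1%. For given semileptonic form factors, the bound (27) on the extrapolation error of $F_1(0)$ falls by 39%. The new inequalities have the same outer functions as the existing ones and can be added directly to current form factor fits.
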